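\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pm}{\mathcal{P}_-}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fin}{\mathfrak{g}_{\mathrm{fin}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\large\bf On the $c$-$k$ constrained KP and BKP hierarchies: all formal solutions and the complete algebra of additional symmetries}
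\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract:} We determine which $gl(\infty)$ symmetries of the KP hierarchy can be corrected by finitely many squared eigenfunction terms so that they preserve the $c$-$k$ constraint. Put $\la=z^k+cz^{-1}$. Up to operators of finite rank, they form the semidirect product of the Lie algebra $\C(\la)\pa_\la$ of all rational vector fields with the loop algebra $\gl_k((\la^{-1}))$. In particular, no Orlov--Schulman flow of degree two or more in $M$ can be corrected. One residue formula gives a correction for every rational vector field, and the corrected flows close exactly on a space of matrices which parametrizes all formal solutions. The same results hold for the $c$-$k$ constrained BKP hierarchy, with the odd rational vector fields. The proofs cover all $k$ and $c$, including $c=0$, and more generally any monic Laurent series of positive degree in place of $z^k+cz^{-1}$.

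\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The KP hierarchy is the system
\[
\frac{\pa L}{\pa t_j}=[(L^j)_+,L],\qquad L=\pa+u_1\pa^{-1}+u_2\pa^{-2}+\cdots,\qquad j=1,2,\dots .
\]
Sato identified its solutions with points of an infinite dimensional Grassmannian \cite{Sato}. The algebra $gl(\infty)$ of Fermion bilinears acts on this Grassmannian and so gives symmetries of the hierarchy \cite{DKJM}. Among them are the additional symmetries of Orlov and Schulman, which form the algebra $W_{1+\infty}$ \cite{OS,ASvM}. The BKP hierarchy is the reduction $L^*=-\pa L\pa^{-1}$, in which only the odd times are kept \cite{DJKM}.

The constrained KP hierarchy \cite{KSS,Cheng} was generalized by Loris and Willox \cite{LW} to allow non-zero boundary conditions. Their $c$-$k$ constraint is
\begin{equation}\label{cKP}
f(L)_-=\sum_{i=1}^N q_i\pa^{-1}r_i,
\end{equation}
where $f(z)=z^k+cz^{-1}$, the $q_i$ are eigenfunctions and the $r_i$ are adjoint eigenfunctions. Tian, Li, Yi, Xu and Cheng \cite{TLYXC} introduced the BKP version, in which $k$ is odd, both $q_i$ and $r_i$ are eigenfunctions, and
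\begin{equation}\label{cBKP}
f(L)_-=\sum_{i=1}^N\big(r_i\pa^{-1}q_{i,x}-q_i\pa^{-1}r_{i,x}\big).
\end{equation}

Most additional flows destroy these constraints. Aratyn, Nissimov and Pacheva \cite{ANP} found that some of them can be repaired by adding squared eigenfunction terms, also called ghost terms. The known repaired flows correspond to vector fields in the variable $\la=f(z)$. For $c=0$, the paper \cite{ANP} gives $\C[\la]\pa_\la$; see \cite{LuWu} for another derivation when $N=1$. Aratyn, Gomes, Nissimov and Pacheva \cite{AGNP} enlarged this to the whole centerless Virasoro algebra $\C[\la,\la^{-1}]\pa_\la$. The method of \cite{ANP} was carried over to the constrained BKP hierarchy in \cite{THCC}. For $c\neq0$, the flows of \cite[Theorem 5.1]{TLYXC} are constructed for $k=1$ and correspond to
\[
(\la^2-4c)\,\C[\la]\,\pa_\la\quad\text{(KP)},\qquad \la(\la^2-4c)\,\C[\la^2]\,\pa_\la\quad\text{(BKP)}.
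\]
These are constructions, and they do not say which other flows can be repaired.

The first aim of this paper is to construct an action of all of $\C(\la)\pa_\la$ in the KP case, and of its odd part in the BKP case, for every $k$ and $c$. The second aim is to prove the converse: apart from operators commuting with $f$ and operators of finite rank, nothing else in $gl(\infty)$ or its completion can be repaired. To our knowledge both results are new even for $c=0$.

Several tools come from earlier work. The description of the constraint by a rank condition on the Grassmannian is due, for $c=0$, to van de Leur and Helminck \cite{vdL,HvdL}. Auxiliary components attached to $\la=0$ and $\la=\infty$ appear in \cite{AGNP}. The action of vector fields by dressing is well known \cite{Sem,FS,AGNPZ}. We apply it at all points of the $\la$-line at once, using Weil's adelic description of vector bundles. The converse requires a different argument, which differentiates a generic solution with respect to its parameters.

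Section 2 fixes the notation. Section 3 describes all formal solutions, Section 4 constructs the symmetries, and Section 5 proves that the list is complete. Section 6 contains the conclusions.

\section{Preliminaries}

Let $H=\C((z^{-1}))$ and $H_-=z^{-1}\C[[z^{-1}]]$. Throughout, $f=z^k+(\text{lower terms})$ is any element of $H$ with $k\ge1$, and $N\ge0$. We exclude the trivial case $(k,N)=(1,0)$. In the BKP case $f$ is odd. We put
\[
\nu=N\ \ \text{(KP)},\qquad \nu=2N\ \ \text{(BKP)},\qquad n=k+\nu .
\]
Thus $n\ge2$, and $n\geq3$ in the BKP case. All functions of the times are formal power series, and $x=t_1$.

\subsection{The Sato Grassmannian}

Let $\Pm$ be the space of pseudo-differential operators of negative order. A dressing operator is a solution $\phi\in1+\Pm$ of $\phi_{t_j}=-(L^j)_-\phi$, where $L=\phi\pa\phi^{-1}$. Its wave function is $w=\phi e^{\xi}\in H[[t]]$, with $\xi=\sum t_jz^j$. Let $W\subset H$ be the span of the Taylor coefficients of $w$. By Sato's theorem \cite{Sato,DKJM}, $\phi\mapsto W$ is a bijection onto the set of subspaces with $H=W\oplus H_-$, and the vectors $\pa_x^jw|_{t=0}$ form a basis of $W$.

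The rest of this subsection remains valid when any of the times other than $x$ are set to zero. Since $\Pm w=H_-[[t]]e^\xi$, induction on monomials in $t$ gives
\begin{equation}\label{split}
H[[t]]=W[[t]]\oplus\Pm w .
\end{equation}
We write $\equiv$ for congruence modulo $W[[t]]$. For a linear map $T:W\to H/W$, define $\Omega(T)\in\Pm$ by
\[
Tw\equiv\Omega(T)w,
\]
where $T$ acts on each Taylor coefficient. The map $\Omega$ is injective. The next lemma is a form of the spectral representation of eigenfunctions \cite{ANP2}.

\begin{lemma}\label{dict}
\begin{itemize}
\item[\rm(1).] The map $\ell\mapsto\ell(w)$ identifies the dual space $W^*$ with the space of eigenfunctions, that is, of solutions of $q_{t_j}=(L^j)_+(q)$.
\item[\rm(2).] The relation $b\equiv\pa^{-1}r_b\,w$ defines a bijection $b\mapsto r_b$ from $H/W$ onto the space of adjoint eigenfunctions, that is, of solutions of $r_{t_j}=-(L^j)_+^*(r)$.
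\item[\rm(3).] If $Tu=\ell(u)b$, then $\Omega(T)=\ell(w)\pa^{-1}r_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\ell(w)$ is an eigenfunction, and its restriction to the $x$-axis is an arbitrary series. An eigenfunction is determined by this restriction, which proves (1).

For $P\in\Pm$, the series $Pw$ is congruent to a constant if and only if all its $t$-derivatives lie in $W[[t]]$. This means $(P_{t_j}+P(L^j)_+)_-=0$ for all $j$. The equation with $j=1$ says that $P=\pa^{-1}r$ for a function $r$. The others then say that $r$ is an adjoint eigenfunction. Together with \eqref{split} this proves (2), and (3) follows.
\end{proof}

Let $\fg$ be the Lie algebra of linear operators on $H$ which are continuous in the $z^{-1}$-adic topology, and let $\fin$ be its ideal of operators of finite rank. The algebra $\fg$ contains the banded matrices $gl(\infty)$ and the differential operators $H[\pa_z]$. Each $A\in\fg$ induces a map $W\to H/W$. If this map has finite rank, we say that $A$ \emph{has finite rank on} $W$. The variation
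\[
\delta\phi=-\Omega(A)\phi
\]
is the KP symmetry which moves $W$ to $(1-\epsilon A)W$. Let $M=\phi(\sum jt_j\pa^{j-1})\phi^{-1}$ be the Orlov--Schulman operator. Since $\pa_zw=Mw$, we have
\[
\Omega\Big(\sum_j a_j(z)\pa_z^j\Big)=\Big(\sum_jM^ja_j(L)\Big)_- ,
\]
so differential operators give the usual additional symmetries.

\subsection{The $c$-$k$ constrained KP hierarchy}

A \emph{solution} is a triple $(\phi,q,r)$, consisting of a dressing operator, $N$ eigenfunctions and $N$ adjoint eigenfunctions, which satisfies \eqref{cKP}. Write $q_i=\ell_i(w)$ and $r_i=r_{b_i}$ with $b_i\in H$. By Lemma \ref{dict}, the constraint is equivalent to
\begin{equation}\label{rank}
fu-\sum_{i=1}^{\nu}\ell_i(u)b_i\in W\qquad(u\in W).
\end{equation}
A \emph{ghost term} is a finite sum $\sum\varphi_j\pa^{-1}\psi_j$ with eigenfunctions $\varphi_j$ and adjoint eigenfunctions $\psi_j$. A functional on $W$ extends continuously to $H$ by zero on $H_-$. Hence the ghost terms are exactly the operators $\Omega(F)$ with $F\in\fin$.

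\subsection{The $c$-$k$ constrained BKP hierarchy}

Here the even times are zero. The space $H$ carries the symmetric form
\[
(u,v)=\Res_z z^{-1}u(z)v(-z),
\]
where $\Res_z$ is the coefficient of $z^{-1}$. Let $\fb\subset\fg$ be the subalgebra of skew operators. It contains $f$.

A BKP dressing operator satisfies $\phi^*\pa\phi=\pa$. This is equivalent to the bilinear identity $(w(t),w(t'))=1$ \cite{DJKM}. The equality $(w(t),w(t))=1$ always holds, so the bilinear identity holds if and only if there is $\kappa\in W^*$ with
\begin{equation}\label{iso}
(u,v)=\kappa(u)\kappa(v)\qquad(u,v\in W).
\end{equation}
In that case $\kappa(w)=\pm1$. Put $W_0=\ker\kappa$, so that $w_x\in W_0[[t]]$.

\begin{lemma}\label{dictB}
\begin{itemize}
\item[\rm(1).] The form identifies $\C[[z^{-1}]]$ with $W^*$, and the orthogonal complement of $W$ is $W_0$.
\item[\rm(2).] For $b\in H$ we have $r_b=-(b,w_x)$.
\item[\rm(3).] Let $T:W\to H/W$ be linear, and take finitely many $\ell_j,\tilde\ell_j\in W^*$. Then $\Omega(T)=-\sum\ell_j(w)\pa^{-1}\tilde\ell_j(w)_x$ if and only if $(Tu,v)=\sum\ell_j(u)\tilde\ell_j(v)$ for all $u\in W$ and $v\in W_0$.
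\end{itemize}
\end{lemma}

\begin{proof}
For $b\in\C[[z^{-1}]]$, the number $(b,u)$ depends only on the polynomial part of $u$. Since $W$ projects isomorphically onto $\C[z]$, this gives the first claim of (1). The second follows from $H=W_0\oplus\C[[z^{-1}]]$ and \eqref{iso}.

By \eqref{iso}, $(b,w_x)=(\pa^{-1}r_bw,w_x)$. This is the constant term of $(r_bz^{-1}+\cdots)(-z+\cdots)$, which proves (2). In particular, an element of $H/W$ is determined by its pairing with $W_0$. Now (3) follows from Lemma \ref{dict} on writing $\tilde\ell_j=(b_j,\cdot)$.
\end{proof}

A \emph{solution} is a BKP dressing operator together with eigenfunctions $q_i,r_i$ satisfying \eqref{cBKP}. Write $(q_1,\dots,q_N,r_1,\dots,r_N)=\ell(w)$ for a row $\ell$ of functionals, and let $\sigma=\left(\begin{smallmatrix}0&1_N\\-1_N&0\end{smallmatrix}\right)$. Two skew forms on $W$ which agree on $W\times W_0$ are equal. By Lemma \ref{dictB}, the constraint is therefore equivalent to
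\begin{equation}\label{rankB}
(fu,v)=\ell(u)\,\sigma\,\ell(v)^T\qquad(u,v\in W).
\end{equation}
A \emph{BKP ghost term} is a finite sum $\sum(\tilde\varphi_j\pa^{-1}\varphi_{j,x}-\varphi_j\pa^{-1}\tilde\varphi_{j,x})$ with eigenfunctions $\varphi_j,\tilde\varphi_j$. By the same lemma, $\Omega(T)$ is a BKP ghost term whenever $(Tu,v)$ is the restriction to $W\times W_0$ of a skew form of finite rank on $W$.

\subsection{The space of parameters}

Let $K=\C(\la)$, $O_\infty=\C[[\la^{-1}]]$, and $O_a=\C[[\la-a]]$ for $a\in\C$. Let $K_a$ be the fraction field of $O_a$. The ring $\Ad$ of adeles consists of the families $y=(y_a)_{a\in\C\cup\{\infty\}}$ with $y_a\in K_a$ for all $a$ and $y_a\in O_a$ for all but finitely many $a$. Partial fractions give
\begin{equation}\label{pf}
\Ad=K\oplus\Ad_-,\qquad \Ad_-=\la^{-1}O_\infty\times\prod_{a\in\C}O_a .
\end{equation}
Let $\res_\infty$ be the coefficient of $\la^{-1}$ in $K_\infty$, and put
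\[
\res y=\res_\infty y_\infty-\sum_{a\in\C}\Res_{\la=a}y_a .
\]
This functional vanishes on $K$. A prime denotes $d/d\la$. A bar denotes the substitution $\la\mapsto-\la$, which exchanges the components at $a$ and $-a$.

We embed $K_\infty$ in $H$ by $\la=f(z)$. Put $\zeta=f^{1/k}=z+\cdots$ and $\mu=(z\zeta_z/\zeta)^{1/2}=1+\cdots$. The basis $\mu,\mu\zeta,\dots,\mu\zeta^{k-1}$ identifies $H$ with $K_\infty^k$ and $H_-$ with $\la^{-1}O_\infty^k$. Let $\E=\Ad^n$ be the space of rows, with standard rows $\be_1,\dots,\be_n$. Then
\[
\E=H\oplus U,\qquad \Ad_-^n=H_-\oplus U_-,
\]
where $H$ consists of the first $k$ coordinates at $\infty$, and $U$ consists of all remaining coordinates at all points. Define
\[
\G=\Big\{g=(g_a)\in\prod_aGL_n(O_a)\ :\ g_\infty=1+O(\la^{-1})\Big\}.
\]
A regular function on $\G$ is a polynomial in the Taylor coefficients of the $g_a^{\pm1}$. A vector field on $\G$ is a derivation of the ring of regular functions.

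For $g\in\G$, the decomposition \eqref{pf} gives $\E=K^ng\oplus H_-\oplus U_-$. Hence $K^ng\cap(H\oplus U_-)$ projects isomorphically onto a subspace $W_g\subset H$ with $H=W_g\oplus H_-$. The lift of $u\in W_g$ has the form
\[
\hat u=p_ug,\qquad p_u\in\C[\la]^n .
\]
The quotient map $H\to H/W_g$ extends to a map $\pi:\E\to H/W_g$ with kernel $K^ng+U_-$. The Taylor coefficients of the wave function $w$ of $W_g$ and of its lift $\hat w=p_wg$ depend regularly on $g$, because they are computed recursively from \eqref{pf} and \eqref{split}.

Let the row $\Phi$ be the $U$-component of $\hat w$. The pairing $\res$ identifies the dual of $U/U_-$ with the transposes of the elements of $U_-$. So there is a unique column $\Psi$, with $\Psi^T\in U_-[[t]]$, such that
\[
r_{\pi(y)}=-\res(y\Psi)\qquad(y\in U).
\]
We expand
\[
\Phi_\infty=\sum_{j\ge0}\Phi_{\infty,j}\la^{-j-1},\qquad \Phi_a=\sum_{j\ge0}\Phi_{a,j}(\la-a)^j,
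\]
and likewise for $\Psi$. The entries of the coefficients of $\Phi$ are eigenfunctions, and those of $\Psi$ are adjoint eigenfunctions.

Let $A\in\fg$, and let $D$ be an operator on $U$ such that $DU_-$ has finite dimensional image in $U/U_-$. Lemma \ref{dict}(3) gives
\begin{equation}\label{key}
\pi\big((A\oplus D)\hat w\big)\equiv\Big(\Omega(A)-\res\,(D\Phi)\pa^{-1}\Psi\Big)w ,
\end{equation}
and the residue is a ghost term.

In the BKP case $\zeta$ is odd, $\mu$ is even, and $\mu^2dz/z=d\zeta/\zeta$. Computing residues in the variable $\zeta$, we see that $(\cdot,\cdot)$ is the restriction to $H$ of the form
\[
\langle y,\tilde y\rangle=\res\,yJ\,\overline{\tilde y}^{\,T}
\]
on $\E$. Here
\[
J=\la^{-1}E_{11}+J_0,\qquad J_0=\Big(\sum_{j=2}^k(-1)^{j-1}E_{k+2-j,\,j}\Big)\oplus\sigma ,
\]
the $E_{ij}$ are matrix units, and the first block of $J_0$ has size $k$. Since $\bar J^T=-J$, the form is symmetric and $\la$ is skew. We define
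\[
\G_B=\{g\in\G\ :\ gJ\bar g^T\in\gl_n(K)\}.
\]

\section{All formal solutions}

Sufficient conditions for a tau function to give a solution were found in \cite[Theorem 4.1]{TLYXC}. The following theorem gives every formal solution.

\begin{thm}\label{thmsol}
The solutions of the two hierarchies are as follows.

{\rm\textbf{(I).}} For $g\in\G$, the dressing operator of $W_g$, together with $(q_1,\dots,q_N)=\Phi_{\infty,0}$ and $(r_1,\dots,r_N)^T=\Psi_{\infty,0}$, is a solution of \eqref{cKP}. Every solution arises in this way.

{\rm\textbf{(II).}} For $g\in\G_B$, the dressing operator of $W_g$, together with $(q_1,\dots,q_N,r_1,\dots,r_N)=\Phi_{\infty,0}$, is a solution of \eqref{cBKP}. Every solution arises in this way.
\end{thm}

\subsection{The case of the $c$-$k$ constrained KP hierarchy}

\begin{proof}[Proof of Theorem \ref{thmsol} for the case {\rm\textbf{(I)}}]
We have $\pi(\la\hat w)=0$. Hence \eqref{key} gives
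\[
f(L)_-=\res\la\Phi\pa^{-1}\Psi=\Phi_{\infty,0}\pa^{-1}\Psi_{\infty,0}.
\]

Conversely, assume \eqref{rank}, and let $Qu\in W$ be the vector appearing there. Put $\ell=(\ell_1,\dots,\ell_\nu)$. Take any $S\in1+\la^{-1}\gl_\nu(O_\infty)$, with rows $S_i$. The choice $S=1$ is enough here, but the freedom will be needed in case (II). In $K_\infty^n=H\oplus K_\infty^\nu$ define
\[
\iota(u)=\Big(u,\ \sum_{j\ge0}\ell(Q^ju)S\la^{-j-1}\Big),\qquad \beta_i=(b_i,S_i).
\]
Then
\begin{equation}\label{module}
\la\,\iota(u)=\iota(Qu)+\sum_i\ell_i(u)\beta_i ,
\end{equation}
so $\M=\iota(W)\oplus\bigoplus_i\C[\la]\beta_i$ is a $\C[\la]$-module.

The vectors $\la^j\beta_i$ form a basis of $K_\infty^n$ modulo $H\oplus\la^{-1}O_\infty^\nu$, and $\iota(W)$ is a complement to $\la^{-1}O_\infty^n$ in the latter space. Therefore $K_\infty^n=\M\oplus\la^{-1}O_\infty^n$. Let $g_\infty$ be the matrix whose $j$-th row $m_j$ is the element of $\M$ of the form $\be_j+O(\la^{-1})$. The submodule $\C[\la]^ng_\infty\subset\M$ is also a complement to $\la^{-1}O_\infty^n$, so it equals $\M$.

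Choose the $g_a$ with $a\in\C$ arbitrarily. Then $W_g=W$ and $\hat u_\infty=\iota(u)$, so $\Phi_{\infty,0}=\ell(w)$. Finally, $\pi(\beta_i)=0$. So $\pi$ sends the vector $\be_{k+i}$ at $\infty$ to $-b_i$, and $\Psi_{\infty,0}$ has the entries $r_{b_i}=r_i$.
\end{proof}

The space $W_g$ lies in the projection of $K^ng$ to $H$. This gives the following fact.

\begin{corollary}\label{findim}
If $H=W\oplus H_-$ and $f$ has finite rank on $W$, then the $K$-span of $W$ in $H$ is finite dimensional over $K$.
\end{corollary}

\subsection{The case of the $c$-$k$ constrained BKP hierarchy}

\begin{proof}[Proof of Theorem \ref{thmsol} for the case {\rm\textbf{(II)}}]
Let $g\in\G_B$. The space $K^ng$ is isotropic, since $\res$ vanishes on $K$. For $u\in W_g$, let $\kappa(u)$ be the value at $\la=0$ of the first coordinate of $\hat u_0$. Let $\ell(u)$ be the coefficient of $\la^{-1}$ in the last $\nu$ coordinates of $\hat u_\infty$. Then
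\begin{align*}
0&=\langle\hat u,\hat v\rangle=(u,v)-\kappa(u)\kappa(v),\\
0&=\langle\la\hat u,\hat v\rangle=(fu,v)-\ell(u)\sigma\ell(v)^T .
\end{align*}
These are \eqref{iso} and \eqref{rankB}.

Conversely, take a solution. By Lemma \ref{dictB}(1), there are $b_i\in\C[[z^{-1}]]$ such that $(b_i,v)$ is the $i$-th entry of $\sigma\ell(v)^T$ for all $v\in W$. By \eqref{rankB}, the vector $Qu=fu-\sum\ell_i(u)b_i$ is orthogonal to $W$. Thus $Qu\in W_0$, and \eqref{rank} holds. We use the construction of case (I) with a suitable $S$.

Define a matrix $\Gamma$ by
\[
\Gamma_{ij}=\sigma_{ij}-\sum_{m\ge0}(f^mb_i,b_j)\la^{-m-1}.
\]
Since $f$ is skew, $\bar\Gamma^T=-\Gamma$. Hence $\Gamma\sigma^{-1}=1+O(\la^{-1})$ is fixed by the anti-automorphism $P\mapsto\sigma\bar P^T\sigma^{-1}$. So is its binomial square root $S$, and therefore $S\sigma\bar S^T=\Gamma$.

We now compute the form on $\M$, regarded as a subspace of $\E$ supported at $\infty$. The choice of $S$ gives $\langle\la^m\beta_i,\beta_j\rangle=0$ for $m\ge0$. The choice of $b_i$ gives $\langle\beta_i,\iota(v)\rangle=0$. By \eqref{module} and induction, $\langle\la^m\beta_i,\iota(v)\rangle=0$ for all $m\geq0$. Also $\langle\iota(u),\iota(v)\rangle=\kappa(u)\kappa(v)$. So the form on $\M$ is $\hat\kappa\otimes\hat\kappa$, where $\hat\kappa\circ\iota=\kappa$ and $\hat\kappa(\la^m\beta_i)=0$. Since $QW\subset W_0$, the functional $\hat\kappa$ vanishes on $\la\M$.

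The matrix $g_\infty J\bar g_\infty^T$ has constant term $J_0$. The coefficient of $\la^{-s-1}$ in its $(i,j)$ entry is $\langle\la^sm_i,m_j\rangle$. Let $\alpha$ be the column with entries $\hat\kappa(m_i)$, and let $C$ be the identity matrix with its first column replaced by $\alpha$. The first row and column of $J_0$ are zero, so
\[
g_\infty J\bar g_\infty^T=J_0+\la^{-1}\alpha\alpha^T=CJC^T .
\]
In particular, $C$ is invertible. Taking $g_a=C$ for all $a\in\C$ gives the required $g\in\G_B$.
\end{proof}

\section{Additional symmetries}

Consider the Lie algebra
\[
\fa=\{A\in\fg\ :\ [A,f]=R(f)\text{ for some }R\in K\}.
\]
For $R\in K$ put
\[
A_R=z\Big(s\,\pa_z+\frac12s_z\Big),\qquad s=\frac{R(f)}{zf_z}.
\]
This is the Lie derivative of half-densities along $R\pa_\la$, conjugated by $z^{1/2}$. Hence $[A_R,f]=R(f)$ and $[A_R,A_{\tilde R}]=A_{R\tilde R'-\tilde RR'}$. A continuous operator commuting with $f$ is $K_\infty$-linear. Therefore
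\[
\fa\cong\C(\la)\pa_\la\ltimes\gl_k((\la^{-1})).
\]
In the BKP case, the function $R$ attached to a skew $A$ is odd. Conversely, integration by parts shows that $A_R$ is skew when $R$ is odd.

On $U$ we use the operators
\[
D_Ry=Ry'+\frac12R'y+Ry\Theta .
\]
In the KP case $\Theta=0$. In the BKP case $\Theta_\infty=0$, and $\Theta_a=-E_{11}/(2\la)$ for $a\in\C$. In both cases $[D_R,D_{\tilde R}]=D_{R\tilde R'-\tilde RR'}$.

\begin{thm}\label{thmsym}
The two hierarchies have the following symmetries.

{\rm\textbf{(I).}} There is a Lie algebra homomorphism $A\mapsto\pa_A$ from $\fa$ to the vector fields on $\G$ such that, for $[A,f]=R(f)$,
\begin{equation}\label{flow}
\pa_A\phi=\big(-\Omega(A)+X_R\big)\phi,\qquad X_R=\res\,(D_R\Phi)\pa^{-1}\Psi .
\end{equation}
The operator $X_R$ is a ghost term. The flows commute with the hierarchy and preserve \eqref{cKP}. In particular, all rational vector fields $R\pa_\la$ act, through $\pa_{A_R}$.

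{\rm\textbf{(II).}} The same holds for \eqref{cBKP}, with $\fa\cap\fb$ in place of $\fa$ and $\G_B$ in place of $\G$. Here $\Psi=J\bar\Phi_x^T$, and $X_R$ is a BKP ghost term. In particular, all rational vector fields $R\pa_\la$ with $R(-\la)=-R(\la)$ act.
\end{thm}

The flows are nonlocal, as are those of \cite{ANP,AGNP,TLYXC}. The point $g$ records the solution together with the constants of integration.

\subsection{The case of the $c$-$k$ constrained KP hierarchy}

\begin{proof}[Proof of Theorem \ref{thmsym} for the case {\rm\textbf{(I)}}]
Put $\mathcal D_A=A\oplus D_R$. The map $A\mapsto\mathcal D_A$ is a Lie algebra homomorphism. In coordinates, $\mathcal D_Ay=Ry'+y\theta_A$ for some $\theta_A\in\gl_n(\Ad)$. Let $\mathcal D_A$ act on matrices row by row. For a rational row or matrix $p$ we have
\begin{equation}\label{leib}
\mathcal D_A(pg)=p\,\mathcal D_Ag+Rp'g .
\end{equation}
Let $Z_A\in\gl_n(K)$ be the rational part of $(\mathcal D_Ag)g^{-1}$ in the decomposition \eqref{pf}, and define
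\begin{equation}\label{dress}
\pa_Ag=-\mathcal D_Ag+Z_Ag .
\end{equation}
Then $(\pa_Ag)g^{-1}$ has entries in $\Ad_-$, and $Z_A$ is the only rational matrix with this property. The positions and orders of the poles of $Z_A$ are bounded independently of $g$, and its coefficients are regular functions of $g$. So \eqref{dress} defines a vector field on $\G$.

For $A,B\in\fa$, the equations \eqref{leib} and \eqref{dress} give
\[
\pa_A\pa_Bg\in\mathcal D_B\mathcal D_Ag-Z_A\mathcal D_Bg-Z_B\mathcal D_Ag+\gl_n(K)g .
\]
Hence $[\pa_A,\pa_B]g\in-\mathcal D_{[A,B]}g+\gl_n(K)g$. The commutator is a vector field on $\G$, so $([\pa_A,\pa_B]g)g^{-1}$ has entries in $\Ad_-$. By uniqueness, $[\pa_A,\pa_B]=\pa_{[A,B]}$.

Next we differentiate $\hat w=p_wg$ and use \eqref{leib}:
\[
\pa_A\hat w=-\mathcal D_A\hat w+\big(\pa_Ap_w+Rp_w'+p_wZ_A\big)g .
\]
The last term is killed by $\pi$, and so is the $U$-component of $\pa_A\hat w$. Thus \eqref{key} gives $\pa_Aw\equiv(-\Omega(A)+X_R)w$. Both sides lie in $\Pm w$, so they are equal by \eqref{split}. This is \eqref{flow}.

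Finally, $\phi$, $q_i$ and $r_i$ are series in $t$ whose coefficients are regular functions on $\G$. By Theorem \ref{thmsol}, they satisfy the hierarchy and the constraint identically in $g$. The derivation $\pa_A$ acts only on the coefficients. So it commutes with every $\pa/\pa t_j$ and preserves these equations.
\end{proof}

\begin{ex}
Evaluating the residue in \eqref{flow} gives
\begin{align}
X_{\la^m}&=\sum_{j=0}^{m-2}\Big(j-\frac{m-2}2\Big)\Phi_{\infty,m-2-j}\,\pa^{-1}\Psi_{\infty,j}&&(m\ge0),\label{Xpos}\\
X_{(\la-a)^{-m}}&=\sum_{j=0}^{m}\Big(j-\frac m2\Big)\Phi_{a,m-j}\,\pa^{-1}\Psi_{a,j}&&(m\ge1).\label{Xneg}
\end{align}
By partial fractions, these formulas determine every $X_R$.

To compare them with earlier work, let $\chi_i\in(K^ng)[[t]]$ have $H$-component $\pa^{-1}r_iw$ and $U$-component congruent modulo $U_-[[t]]$ to the vector $\be_{k+i}$ at $\infty$. Since $K^ng\cap U_-=0$, we have
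\[
\chi_{i,x}=r_i\hat w,\qquad \la\hat w=f(L)_+\hat w+\sum_iq_i\chi_i .
\]
So $f(L)(\Phi)=\la\Phi$, with the antiderivatives fixed by the $\chi_i$. The same argument for the adjoint wave function gives $f(L)^*(\Psi)=\la\Psi$. In particular, $\Phi_{\infty,j}=f(L)^j(q)$ and $\Psi_{\infty,j}=(f(L)^*)^j(r)$.

For $c=0$, the formula \eqref{Xpos} is the correction of \cite{ANP}, and \eqref{Xneg} with $a=0$ is that of \cite{AGNP}. For $f=z+cz^{-1}$ and $A=(c-z^2)f^m\pa_z$ we get $R=-\la^{m+2}+4c\la^m$. Then \eqref{flow} is the $m$-th flow of \cite[Theorem 5.1(I)]{TLYXC}.
\end{ex}

\subsection{The case of the $c$-$k$ constrained BKP hierarchy}

\begin{lemma}\label{skew}
For $A\in\fa\cap\fb$ and $y,\tilde y\in\E$,
\[
(\mathcal D_Ay)J\,\overline{\tilde y}^{\,T}+yJ\,\overline{\mathcal D_A\tilde y}^{\,T}=\big(R\,yJ\,\overline{\tilde y}^{\,T}\big)' .
\]
\end{lemma}

\begin{proof}
Both $J$ and $\mathcal D_A$ respect the decomposition $H\oplus U$. On $U$ the identity follows from $\bar R=-R$ and $\Theta J-J\bar\Theta^T=J'$. On $H$ the difference of the two sides is $K_\infty$-linear in $y$. Its residue vanishes for every $y$, because $A$ is skew. Hence the difference is zero.
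\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsym} for the case {\rm\textbf{(II)}}]
The proof of case (I) did not use $\Theta=0$. So it gives vector fields on $\G$ with the stated commutators and with \eqref{flow}. Put $G=gJ\bar g^T$. By \eqref{dress} and Lemma \ref{skew},
\[
\pa_AG=Z_AG+G\bar Z_A^T-(RG)' .
\]
The right side is rational when $G$ is rational, so $\pa_A$ is tangent to $\G_B$. The first paragraph of the proof of Theorem \ref{thmsol}(II) applies equally to $g+\epsilon\pa_Ag$ with $\epsilon^2=0$. Hence the flow preserves the BKP condition and \eqref{cBKP}.

For $v\in W_0$, the functional $\langle\cdot,\hat v\rangle$ vanishes on $K^ng+U_-$. So it equals $(\pi(\cdot),v)$, and Lemma \ref{dictB}(2) gives $\Psi=J\bar\Phi_x^T$. Moreover, $X_R=\Omega(T)$ for $Tu=-\pi(D_R(\hat u-u))$, and
\[
(Tu,v)=-\langle D_R(\hat u-u),\hat v-v\rangle\qquad(u\in W,\ v\in W_0).
\]
The right side is defined on $W\times W$, and it is skew by Lemma \ref{skew}. It has finite rank, because $DU_-$ is finite dimensional modulo $U_-$ for $D=D_R$, and the form has rank one on $U_-$. Thus $X_R$ is a BKP ghost term.
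\end{proof}

\section{Completeness of the additional symmetries}

\begin{definition}
An operator $A\in\fg$ is \emph{admissible} for \eqref{cKP} if, for every solution, there are a ghost term $X$ and series $\delta q_i,\delta r_i$ which, together with $\delta\phi=(-\Omega(A)+X)\phi$, satisfy the linearization of \eqref{cKP}. Admissibility of $A\in\fb$ for \eqref{cBKP} is defined in the same way, with BKP ghost terms.
\end{definition}

The term $X$, including its number of summands, may depend on the solution in any way. No commutation relations are assumed.

\begin{thm}\label{thmmax}
The admissible operators are as follows.

{\rm\textbf{(I).}} An operator $A\in\fg$ is admissible for \eqref{cKP} if and only if $A\in\fa\oplus\fin$. A differential operator is admissible if and only if it equals $A_R+h$ with $R\in\C(\la)$ and $h\in H$.

{\rm\textbf{(II).}} An operator $A\in\fb$ is admissible for \eqref{cBKP} if and only if $A\in(\fa\cap\fb)\oplus(\fin\cap\fb)$. A skew differential operator is admissible if and only if it equals $A_R+h$ with $R\in\C(\la)$ and $h\in H$ both odd.

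In both cases the vector fields act faithfully, even modulo isospectral and ghost flows. More precisely, there is a point $g$ at which no $\pa_{A_R}L$ with $R\ne0$ has the form $[h(L)_-+X,L]$, with $h\in H$ and $X$ a ghost term.
\end{thm}

\subsection{The case of the $c$-$k$ constrained KP hierarchy}

We need four lemmas. For a solution written in the form \eqref{rank}, put
\[
W^\flat=\bigcap_i\ker\ell_i,\qquad W^\sharp=W+\sum_i\C b_i .
\]

\begin{lemma}\label{nec}
If $A$ is admissible, then for every solution there is $F\in\fin$ with $[A-F,f]W^\flat\subset W^\sharp$. In particular, $[A,f]$ has finite rank on $W$.
\end{lemma}

\begin{proof}
Write $X=\Omega(F)$ and $T=A-F$. We restrict to the $x$-axis and take $\epsilon^2=0$. Put $w_\epsilon=w+\epsilon\,\delta w$, and define $L_\epsilon,q_{i,\epsilon},r_{i,\epsilon}$ in the same way. Since $\delta w\equiv-Tw$, we have
\[
\tilde w:=(1+\epsilon T)w_\epsilon=w+\epsilon w_1,\qquad w_1\in W[[x]].
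\]
The linearized constraint gives
\[
fw_\epsilon=f(L_\epsilon)_+w_\epsilon+\sum_iq_{i,\epsilon}\pa^{-1}r_{i,\epsilon}w_\epsilon .
\]
Apply $1+\epsilon T$. The series $(1+\epsilon T)\pa^{-1}r_{i,\epsilon}w_\epsilon$ has $x$-derivative $r_{i,\epsilon}\tilde w$, so it is congruent to a constant $b_i+\epsilon\tilde b_i$. The coefficient of $\epsilon$ is therefore
\[
[T,f]w+fw_1\equiv\sum_i\big(\delta q_i\,b_i+q_i\tilde b_i\big).
\]
Since $fW\subset W^\sharp$, we get $[T,f]u-\sum\ell_i(u)\tilde b_i\in W^\sharp$ for all $u\in W$.
\end{proof}

Let $\F\subset\C$ be a countable field containing the coefficients of $f$. A derivation $d$ of the field $\C$ over $\F$ acts on series coefficient by coefficient. This action is compatible with the identification $H=K_\infty^k$. It also commutes with every $B\in\fg$ whose matrix entries with respect to the powers of $z$ lie in $\F$. Indeed, by continuity each coefficient of $Bu$ is a finite $\F$-linear combination of coefficients of $u$.

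\begin{lemma}\label{generic}
There are an integer $m$ and a point $g\in\G$, with $g_a=1$ for $a\in\C$, which have the following properties.
\begin{itemize}
\item[\rm(1).] The entries of $g_\infty$ and $g_\infty'$ are algebraically independent over $K$.
\item[\rm(2).] For every $Z\in\gl_n(K_\infty)$ with $Z=O(\la^{-m})$, there is a derivation $d$ of $\C$ over $\F$ with $dg_\infty=Zg_\infty$.
\item[\rm(3).] If $W_1\subset W_g$ has finite codimension, then the rows $p_u$ with $u\in W_1$ span $K^n$ over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_{n^2}$ be the matrices $\la^{-1}E_{ij}$, and let $s=\la^{-1}$. Choose series $y_i=\sum_{j\ge0}y_{ij}s^j$ whose coefficients $y_{ij}\in\C$ are algebraically independent over $\F$. Put
\[
Y=\sum_iy_iY_i,\qquad g_\infty=(1+Y)(1-Y)^{-1}.
\]

(1) The entries of $g_\infty,g_\infty'$ generate the same field over $K$ as the $2n^2$ series $y_i,y_i'$. Suppose that $P(y,y')=0$, where $P$ is a polynomial over $\C[\la]$. Its coefficients lie in $\F_1[\la]$ for a finitely generated extension $\F_1$ of $\F$. Since $\F_1/\F$ has finite transcendence degree, there is $l$ such that the $y_{ij}$ with $j\ge l$ are algebraically independent over $\F_1(y_{ij}:j<l)$. So the relation persists when these $y_{ij}$ are replaced by arbitrary complex numbers. The Wronskian of $s^l$ and $s^{l+1}$ is non-zero. Hence varying $y_{il}$ and $y_{i,l+1}$ moves $(y,y')$ over a Zariski dense subset of $K_\infty^{2n^2}$, and $P=0$.

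(2) The equation $dg_\infty=Zg_\infty$ is equivalent to $dY=\frac12(1-Y)Z(1+Y)$. For large $m$ the right side lies in $\sum\C[[s]]Y_i$. So the equation prescribes the numbers $dy_{ij}$. In characteristic zero, any values on an algebraically independent set extend to a derivation of $\C$ over $\F$.

(3) Otherwise there is a non-zero column $\alpha$ over $K$ with $p_u\alpha=0$ for all $u\in W_1$. Then the degree of $p_u\alpha$ at $\infty$ is bounded for $u\in W_g$. For each $j\geq0$ there is $u\in W_g$ with $\hat u_\infty=\la^j\be_1+O(\la^{-1})$. Since $p_u\alpha=\hat u_\infty g_\infty^{-1}\alpha$, the bound forces $\be_1g_\infty^{-1}\alpha=0$. This contradicts (1).
\end{proof}

In the next two lemmas $g$ is this point and $W=W_g$.

\begin{lemma}\label{rigid}
If $B\in\fg$ has matrix entries in $\F$ and has finite rank on $W$, then $B-\rho(f)\in\fin$ for some $\rho\in K$.
\end{lemma}

\begin{proof}
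\emph{Step 1.} Let $\eta$ be a continuous functional on $H$ which vanishes on $W$. The restriction of $\eta\circ\pi$ to $K_\infty^n$ is continuous and vanishes on $\C[\la]^ng_\infty$. So it has the form $y\mapsto\res_\infty(yg_\infty^{-1}p^\eta)$ for a polynomial column $p^\eta$.

Let $d$ and $Z$ be as in Lemma \ref{generic}(2). For $u\in W$ we have
\[
d\hat u_\infty=(dp_u+p_uZ)g_\infty,\qquad d\hat u_\infty-du\in U_- .
\]
Therefore
\begin{equation}\label{eta}
\eta(du)=\res_\infty(p_uZp^\eta).
\end{equation}
Now let $\eta$ vanish on $W+BW$. Non-zero functionals of this kind exist, since $(W+BW)/W$ is finite dimensional. Let $u$ lie in $W_B=\{u\in W:Bu\in W\}$, which has finite codimension in $W$. Applying \eqref{eta} to both sides of $\eta(d(Bu))=(\eta B)(du)$ gives
\begin{equation}\label{trace}
\res_\infty\operatorname{tr}(ZP_u)=0,\qquad P_u:=p^\eta p_{Bu}-p^{\eta B}p_u .
\end{equation}

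\emph{Step 2.} Fix such an $\eta\ne0$. The equation \eqref{trace} holds for all $Z=O(\la^{-m})$, so the polynomial matrices $P_u$ have bounded degree. They depend linearly on $u$. Hence $P_u=0$ on a subspace $W_1\subset W_B$ of finite codimension. A row of this equation in which $p^\eta$ has a non-zero entry gives $p_{Bu}=\rho p_u$, with $\rho\in K$ independent of $u$. Thus $B_1=B-\rho(f)$ vanishes on $W_1$.

\emph{Step 3.} Let $h\in H$ be odd and of sufficiently negative degree. Let $\theta$ be the matrix of multiplication by $h$ on $H$, extended by zero to $K_\infty^n$. By Lemma \ref{generic}(2) with $Z=g_\infty\theta g_\infty^{-1}$, there is $d$ with $dg_\infty=g_\infty\theta$. For $u\in W$ we have $d\hat u_\infty-\hat u_\infty\theta=(dp_u)g_\infty$, and so $du-hu\in W$.

For $u\in W_1$, apply $d$ to $B_1u=0$. This gives
\[
B_1(hu)=(d\rho)u-B_1(du-hu).
\]
The space $B_1W$ is finite dimensional. The function $d\rho$ lies in a finite dimensional space independent of $d$, because $\rho$ has finitely many coefficients. So for fixed $u$, the vectors $B_1(hu)$ span a finite dimensional space.

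Choose $u_1,u_2\in W_1$ with degrees of different parity. The sums $h_1u_1+h_2u_2$, with $h_1,h_2$ as above, include all of $z^{-l}\C[[z^{-1}]]$ for some $l$. Thus $B_1$ has finite dimensional image on $W+z^{-l}\C[[z^{-1}]]$. This space has finite codimension in $H$, so $B_1\in\fin$.
\end{proof}

\begin{lemma}\label{faith}
If $R\in K$, $h\in H$ and $B=A_R+h$ has finite rank on $W$, then $R=0$.
\end{lemma}

\begin{proof}
Let $v_i=\mu\sum_{j=1}^k(g_\infty)_{ij}\zeta^{j-1}$ and $V=\sum_iKv_i$, so that $W\subset V$. The rows $p\in K^n$ with $B(\sum p_iv_i)\in V$ form a $K$-subspace. It contains $p_u$ whenever $u$ and $Bu$ lie in $W$. By Lemma \ref{generic}(3), $BV\subset V$. Hence
\[
R\,(v_2v_1'-v_1v_2')=v_2Bv_1-v_1Bv_2
\]
is a quadratic form in the $v_i$ over $K$. Divide by $\mu^2$. The result is a polynomial relation between the entries of $g_\infty$ and $g_\infty'$ over the algebraic extension $K(\zeta)$. The coefficient of $(g_\infty)_{21}(g_\infty')_{11}$ in it is $R$. So $R=0$ by Lemma \ref{generic}(1).
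\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmax} for the case {\rm\textbf{(I)}}]
The admissible operators form a vector space. It contains $\fa$, by Theorems \ref{thmsol} and \ref{thmsym}. It contains $\fin$, since one can take $X=\Omega(A)$. An element of $\fa\cap\fin$ has $R=0$, so its image is a $K$-subspace of finite dimension over $\C$. Hence $\fa\cap\fin=0$.

Conversely, let $A$ be admissible. Let $\F$ be generated by the coefficients of $f$ and the matrix entries of $A$. Lemmas \ref{nec} and \ref{rigid} give $[A,f]=R(f)+B_0$ with $R\in K$ and $B_0\in\fin$. After subtracting $A_R$ from $A$, we may assume that $[A,f]=B_0$. It remains to show that $B_0=[F,f]$ for some $F\in\fin$, since then $A-F\in\fa$.

Identify $\fin$ with $H\otimes_\C H$, where $v\otimes y$ acts by $u\mapsto v\Res_z(yu)$. Then $[v\otimes y,f]=v\otimes fy-fv\otimes y$, so
\[
\fin/[\fin,f]=H\otimes_{\C[f]}H=H\otimes_KH .
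\]
Write the class of $B_0$ as $\sum_{j=1}^lv_j\otimes y_j$, with each of the two families linearly independent over $K$. We must show that $l=0$.

Fix any solution, and let ${}^\circ$ denote the annihilator for the pairing $\Res_z(uv)$. Then $H=W^\circ\oplus H_-$. The operator $f$ has finite rank on $W^\circ$, because it maps $(W+fW)^\circ$ into $W^\circ$. By Corollary \ref{findim}, the spaces
\[
V_1=K\,W^\sharp,\qquad V_2=K\,(W^\flat)^\circ
\]
are finite dimensional over $K$. So $V_1$, $V_2$ and the $v_j,y_j$ lie in a subfield of $H$ which is finitely generated over $\C$. The series $e^{a/z}$ with $\mathbb Q$-linearly independent $a$ are algebraically independent. Hence some $\gamma=e^{a/z}$ lies outside this subfield. It follows that the $v_j$ remain independent modulo $\gamma V_1$, and the $y_j$ remain independent modulo $\gamma^{-1}V_2$.

The triple $(\phi e^{a\pa^{-1}},q,r)$ is again a solution, with spaces $\gamma W^\flat\subset\gamma W\subset\gamma W^\sharp$. By Lemma \ref{nec}, some $B_0-[F,f]$ with $F\in\fin$ maps $\gamma W^\flat$ into $\gamma W^\sharp$. This means
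\[
B_0-[F,f]\in\gamma W^\sharp\otimes H+H\otimes\gamma^{-1}(W^\flat)^\circ .
\]
So $\sum v_j\otimes y_j$ vanishes in $(H/\gamma V_1)\otimes_K(H/\gamma^{-1}V_2)$. This forces $l=0$.

Now let $A\in\fa\oplus\fin$ be a differential operator. Then $[A,f]-R(f)$ is a differential operator of finite rank. A non-zero differential operator on $H$ has finite dimensional kernel, so $[A,f]=R(f)$. The differential operator $A-A_R$ commutes with $f$, and therefore has order zero.

For the last assertion, take $g$ from Lemma \ref{generic} and suppose that $\pa_{A_R}L=[h(L)_-+X,L]$. Then $\Omega(A_R+h)+X-X_R$ commutes with $L$. On the $x$-axis it therefore equals $h_1(L)$ for some $h_1\in H_-$. By Lemma \ref{dict}, $A_R+h-h_1$ has finite rank on $W$. Lemma \ref{faith} gives $R=0$.
\end{proof}

The theorem explains the factor $\la^2-4c$ in \cite{TLYXC} and gives its analogue for every $k$.

\begin{corollary}
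Let $f=z^k+cz^{-1}$ with $c\neq0$, and put
\[
\Delta(\la)=\la^{k+1}-(k+1)^{k+1}(c/k)^k .
\]
The admissible operators $v(z)\pa_z$ with $v\in\C[z,z^{-1}]$ are exactly the elements of $\Delta\,\C[\la]\,\pa_\la$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmmax}, admissibility means $v=R(f)/f_z$ with $R\in K$. The map $f:\C^*\to\C$ is onto. It has $k+1$ simple critical points, and its critical values are the roots of $\Delta$. So $v$ is regular on $\C^*$ if and only if $R$ is a polynomial divisible by $\Delta$.
\end{proof}

\subsection{The case of the $c$-$k$ constrained BKP hierarchy}

A BKP solution satisfies \eqref{rank} with $\nu=2N$, the pairs being $(r_i,q_{i,x})$ and $(-q_i,r_{i,x})$. So Lemma \ref{nec} applies as it stands. The generic point must now lie in $\G_B$, where fewer derivations are available.

For a matrix $P$, a row $p$ and a column $\alpha$, put
\[
P^\dagger=J\bar P^TJ^{-1},\qquad p^\dagger=J\bar p^T,\qquad \alpha^\dagger=\bar\alpha^TJ^{-1}.
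\]
On matrices $\dagger$ is an anti-involution, and $(\alpha p)^\dagger=p^\dagger\alpha^\dagger$.

\begin{lemma}\label{genericB}
There is $g\in\G_B$ with $g_\infty J\bar g_\infty^T=J$ for which Lemma \ref{generic} holds, with {\rm(2)} restricted to $Z^\dagger=-Z$. Lemmas \ref{rigid} and \ref{faith} hold for this $g$.
\end{lemma}

\begin{proof}
Multiplication by $\la$ exchanges the two eigenspaces of $\dagger$ in $\gl_n(\mathbb Q(\la))$. So the solutions of $Y^\dagger=-Y$ have a basis $Y_1,\dots,Y_{n^2}$ over $\mathbb Q(\la^2)$ which is also a basis of $\gl_n(\mathbb Q(\la))$ over $\mathbb Q(\la)$. We scale it so that $Y_i=O(\la^{-1})$.

Repeat the proof of Lemma \ref{generic} with these $Y_i$ and with $s=\la^{-2}$. Then $Y^\dagger=-Y$, and so $g_\infty^\dagger=g_\infty^{-1}$. This says that $g_\infty J\bar g_\infty^T=J$. If $Z^\dagger=-Z$, then $(1-Y)Z(1+Y)$ satisfies the same equation, so it lies in $\sum\C[[s]]Y_i$ for large $m$. This proves the first statement.

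Lemma \ref{faith} uses only the properties (1) and (3). In Lemma \ref{rigid}, Step 1 gives \eqref{trace} for $Z^\dagger=-Z$. Step 3 is unchanged, because multiplication by an odd $h$ is skew and so $\theta^\dagger=-\theta$. Only Step 2 needs a new proof.

Take $Z=Z_1-Z_1^\dagger$ in \eqref{trace}, with $Z_1=O(\la^{-m-1})$ arbitrary. Since $\res_\infty\bar y=-\res_\infty y$, we obtain
\[
\res_\infty\operatorname{tr}\big(Z_1(P_u+P_u^\dagger)\big)=0 .
\]
So the polynomial matrices $\la(P_u+P_u^\dagger)$ have bounded degree. They vanish for $u$ in a subspace $W_1\subset W_B$ of finite codimension. With $\alpha=p^\eta\neq0$ and $\tilde\alpha=p^{\eta B}$, this reads
\begin{equation}\label{four}
\alpha\,p_{Bu}-\tilde\alpha\,p_u+p_{Bu}^\dagger\,\alpha^\dagger-p_u^\dagger\,\tilde\alpha^\dagger=0\qquad(u\in W_1).
\end{equation}
Since $n\ge3$, the property (3) gives $u\in W_1$ with $p_u^\dagger\notin K\alpha+K\tilde\alpha$. Multiply \eqref{four} on the left by a row which kills $\alpha$ and $\tilde\alpha$ but not $p_u^\dagger$. This shows that $\tilde\alpha=\rho\alpha$ for some $\rho\in K$.

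For any $u\in W_1$, the equation \eqref{four} now becomes $\alpha y+y^\dagger\alpha^\dagger=0$, where $y=p_{Bu}-\rho p_u$. Hence
\begin{equation}\label{line}
p_{Bu}-\rho p_u\in K\alpha^\dagger\qquad(u\in W_1).
\end{equation}

We use \eqref{line} for two functionals. For $v\in W_0$ and $\eta=(\cdot,v)$, we have $\eta\circ\pi=\langle\cdot,\hat v\rangle$, and hence $p^\eta=p_v^\dagger$. This $\eta$ vanishes on $W+BW$ for all $v$ in a subspace of finite codimension. By the property (3), we can choose two such functionals whose columns $\alpha_1,\alpha_2$ are independent over $K$. Let $\rho_1,\rho_2$ be the corresponding functions, and shrink $W_1$ so that \eqref{line} holds for both. Then
\[
(\rho_1-\rho_2)p_u\in K\alpha_1^\dagger+K\alpha_2^\dagger\qquad(u\in W_1).
\]
The rows $p_u$ span $K^n$ and $n\geq3$, so $\rho_1=\rho_2$. Now $p_{Bu}-\rho_1p_u$ lies in $K\alpha_1^\dagger\cap K\alpha_2^\dagger=0$. Thus $B-\rho_1(f)$ vanishes on $W_1$, which is the conclusion of Step 2.
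\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmax} for the case {\rm\textbf{(II)}}]
The elements of $\fa\cap\fb$ are admissible by Theorems \ref{thmsol} and \ref{thmsym}. For $F\in\fin\cap\fb$, the operator $\Omega(F)$ is a BKP ghost term, so $F$ is admissible.

Let $A\in\fb$ be admissible. Lemmas \ref{nec} and \ref{genericB} give $[A,f]=R(f)+B_0$ with $B_0\in\fin$. Since $[A,f]$ is skew, multiplication by $R(f)+R(-f)$ has finite rank. So $R$ is odd, and $A-A_R$ is skew and admissible.

The substitution $\phi\mapsto\phi e^{a\pa^{-1}}$ preserves the condition $\phi^*\pa\phi=\pa$. Hence the tensor product argument of case (I) applies to $A-A_R$, and gives $A\in\fa\oplus\fin$. Both summands are stable under taking adjoints, so both components of $A$ are skew. The statements on differential operators and on faithfulness follow as in case (I), with $g$ taken from Lemma \ref{genericB}.
\end{proof}

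\section{Conclusions}

Theorem \ref{thmsol} gives all formal solutions of the $c$-$k$ constrained KP and BKP hierarchies. Theorem \ref{thmsym} extends their known Virasoro symmetries to all rational vector fields in $\la=f(z)$, which must be odd in the BKP case. Theorem \ref{thmmax} shows that no further flows can be obtained from $\fg$ by adding finitely many ghost terms, apart from those of the loop algebra and of operators of finite rank. With $N=0$ and $f=z^k$, the results also apply to the Gelfand--Dickey hierarchies and their BKP analogues.

The classification concerns formal solutions and symmetries induced from $\fg$. We have not studied which of the flows preserve a given class of analytic solutions, nor symmetries that do not come from the Grassmannian.

\end{document}
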